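\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Ann}{\mathscr{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Wf}{W^\flat}
\newcommand{\Ws}{W^\sharp}
\newcommand{\adjW}{\tilde{W}}
\newcommand{\vpsi}{\vec{\psi}}
\newcommand{\LE}[1]{L^{({#1})}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Positive Lyapunov exponents from a single minor]{Positive Lyapunov exponents for quasiperiodic cocycles from a single minor}
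\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an analytic cocycle over an irrational rotation of the circle, whose $d\times d$ upper left corner is a large multiple of a matrix function that is not identically singular. A theorem of P.~Duarte and S.~Klein bounds its $d$ largest Lyapunov exponents from below, uniformly in the frequency, in the energy and in certain measurements of the blocks. We give a short elementary proof of this theorem, with explicit constants. The proof follows one minor of the transfer matrix, and it treats all $d$ exponents and all energies at once. We also recover the application to band lattice Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction, definitions and notations}\label{introduction}

In this paper we study one-frequency analytic cocycles of arbitrary dimension, in which a $d\times d$ corner block carries a large coupling constant $\la$. P.~Duarte and S.~Klein proved (see \cite{DK}) that if this block is not identically singular, then the $k$th Lyapunov exponent is at least $\log\la-k\,c$ for all $k\le d$. Neither $c$ nor the threshold for $\la$ depends on the frequency. Our goal is a simpler proof of this result, with all of its uniformity.

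For Schr\"odinger cocycles of dimension two, such bounds go back to M.~Herman (see \cite{H}) and to E.~Sorets and T.~Spencer (see \cite{SS}). Other proofs and refinements in that setting were found by J.~Bourgain, by Z.~Zhang and by R.~Han and C.~Marx (see \cite[Chapter 3]{B}, \cite{Z}, \cite{HM}). I.~Ya.~Goldsheid and E.~Sorets (see \cite{GS}) treated band lattices with constant off-diagonal potential. For general cocycles, positivity also follows from the much deeper continuity theorems in \cite{AJS} and \cite{DK2}, but the threshold obtained in that way depends on the frequency. The simplest proof of the full theorem that we know of is the original one.

That proof works with the subharmonic functions $\frac1n\log\norm{\wedge_k M_n(z)}$, $1\le k\le d$, where $M_n$ is the transfer matrix. On a circle where the large block is invertible, it controls the corner of $M_n$ together with a quotient of two blocks of $M_n$, by an induction based on Neumann series. The estimate is lifted to exterior powers and moved to the unit circle by the convexity of means of subharmonic functions. Individual exponents are then extracted from upper and lower bounds on their sums. All of this is done twice, for large and for bounded energies.

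We work instead with one scalar holomorphic function, the upper left $d\times d$ minor $f_n(z)$ of $M_n(z)$, and rely on three observations.
\begin{enumerate}
\item The growth of $f_n$ on the good circle follows from the triangle inequality, applied to the function $\norm{u}-\norm{v}$ of a vector $(u,v)$. No matrix has to be inverted.
\item Once the cocycle is scaled to have norm at most $1$, the minor $f_n$ bounds \emph{each} of the first $d$ singular values of $M_n$ from below. Hence we need no exterior powers and no sums of exponents, and Jensen's formula takes the place of subharmonic function theory.
\item After this scaling, all energies obey the same estimate, and the remainder may be any small matrix function. The latter fact makes the semicontinuity results of \cite[Section 4]{DK} unnecessary in the application.
\end{enumerate}
The argument also gives slightly more: the factor $k$ in the main loss term improves to $d/(d-k+1)$ (see Proposition~\ref{criterion}).

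Several ideas are borrowed. Moving to a circle free of zeros is due to \cite{SS}. Choosing that circle by counting, and returning from it by convexity, come from \cite{DK}, where the use of convexity is credited to B.~Simon. Indefinite Lyapunov functions are a standard form of the cone criterion (see J.~Lewowicz \cite{L} and M.~Wojtkowski \cite{W}). Scaling by the coupling constant or by the energy is used in \cite{DK2}. Closest to our use of $f_n$ is the work of S.~Klein (see \cite[Section 3]{K}). For block Jacobi operators, where $f_n$ is essentially the Dirichlet determinant, he bounds the mean of its logarithm by the method of \cite{DK}, using the tridiagonal structure of the operator, as a step towards localization.

\smallskip

Let us fix the notation. We identify $\T=\R/\Z$ with the unit circle through $x\mapsto e^{2\pi i x}$. Fix $0<\rho<1$ and let
$$\Ann_\rho:=\{z\in\C : 1-\rho\le\abs{z}\le 1+\rho\}.$$
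A matrix-valued function $V$ on $\T$ is called \emph{$\rho$-analytic} if it extends continuously to $\Ann_\rho$ and holomorphically to its interior. We then write $\norm{V}_\rho:=\max_{\Ann_\rho}\norm{V}$. Entries may be complex unless we say otherwise. Vectors carry the Euclidean norm and matrices the operator norm.

The singular values of a matrix $P$ are $s_1(P)\ge s_2(P)\ge\ldots$ Since their product is $\abs{\det P}$,
\begin{equation}\label{det-sing}
\abs{\det P}\le s_k(P)^{d-k+1}\quad\text{if } P\in\Mat_d(\C),\ \norm{P}\le1,\ 1\le k\le d.
\end{equation}

Given $\om\in\R\setminus\Q$ and a cocycle $A\colon\T\to\Mat_m(\C)$ with $\log^+\norm{A}$ integrable, the transfer matrices are
$$M_n(x):=A(x+(n-1)\om)\cdots A(x+\om)\,A(x),$$
and the \emph{Lyapunov exponents} are the almost everywhere constant limits
\begin{equation}\label{def-LE}
\LE{k}(A):=\lim_{n\to\infty}\frac1n\log s_k(M_n(x))\in[-\infty,\infty).
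\end{equation}
On $\Ann_\rho$ the translation by $\om$ becomes the rotation $z\mapsto e^{2\pi i\om}z$, which preserves every circle centered at $0$.

Finally, we recall the measurements used in \cite{DK}. Let $V$ be a $\rho$-analytic square matrix function whose determinant has finitely many zeros $z_1,\ldots,z_p$ in $\Ann_\rho$, listed with multiplicity. Write
$$\det V(z)=g(z)\prod_{j=1}^p\frac{z-z_j}{2(1+\rho)},\qquad N_\rho(V):=p,\qquad \beta_\rho(V):=\inf_{\Ann_\rho}\abs{g}.$$
As in the introduction of \cite{DK}, the zeros that are divided out are the ones that are counted. The constant $2(1+\rho)$ may be replaced by any other in $(0,4]$, since we only use that
\begin{equation}\label{measure}
\abs{\det V(z)}\ge\beta_\rho(V)\prod_{j=1}^p\frac{\abs{z-z_j}}{4}\quad\text{on }\Ann_\rho.
\end{equation}
We also put
$$\widehat N_\rho(V):=\sup_{E\in\R}N_\rho(V-E I),\qquad \widehat\beta_\rho(V):=\inf_{E\in\R}\beta_\rho(V-E I).$$

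\smallskip

Section~\ref{statements} contains the statements. In section~\ref{circle-section} we choose the circle, and in section~\ref{growth-section} we estimate the minor along it. In section~\ref{mean-section} we turn this estimate into a bound on the Lyapunov exponents. The two main theorems are deduced in section~\ref{proof}, and the application in section~\ref{consequences}.

\section{The main statements}\label{statements}

Let $1\le d<m$ and $\om\in\R\setminus\Q$. We consider the $m$-dimensional cocycles
\begin{equation}\label{cocycles}
A_\la=\begin{bmatrix}\la\,V&\Wf\\ \Ws&O\end{bmatrix}
\quad\text{and}\quad
A_{\la,E}=\begin{bmatrix}\la\,U\,(V-E I)&\Wf\\ \Ws&O\end{bmatrix},
\end{equation}
where $U$ and $V$ have size $d\times d$. All of $U,V,\Wf,\Ws,O$ are $\rho$-analytic, and for some $B>0$ they satisfy
\begin{equation}\label{supnorm}
\norm{U}_\rho,\ \norm{V}_\rho,\ \norm{\Wf}_\rho,\ \norm{\Ws}_\rho,\ \norm{O}_\rho\le B.
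\end{equation}

The next two statements are Theorems 2.1 and 2.2 of \cite{DK}. We do not require the blocks to be real or $V$ to be symmetric, so the complex versions in \cite[Section 8]{DK} are included.

\begin{theorem}\label{main}
Assume \eqref{supnorm}, and suppose that $\det V\not\equiv0$, with
$$N_\rho(V)\le N,\qquad \beta_\rho(V)\ge\beta>0.$$
Then there are $\la_0,c>0$, depending only on $\rho,B,N,\beta,d$, such that for $\la>\la_0$,
$$\LE{k}(A_\la)\ge\log\la-k\,c>0\quad\text{for all }1\le k\le d.$$
\end{theorem}

\begin{theorem}\label{main-allE}
Assume \eqref{supnorm}, and suppose that $\det U\not\equiv0$ and $\det(V-E I)\not\equiv0$ for every $E\in\R$, with
$$N_\rho(U)\le N_1,\quad \beta_\rho(U)\ge\beta_1>0,\quad \widehat N_\rho(V)\le N_2,\quad \widehat\beta_\rho(V)\ge\beta_2>0.$$
Then there are $\la_0,\hat c>0$, depending only on $\rho,B,N_1,N_2,\beta_1,\beta_2,d$, such that for $\la>\la_0$,
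$$\LE{k}(A_{\la,E})\ge\log\la-k\,\hat c>0\quad\text{for all }E\in\R\text{ and }1\le k\le d.$$
\end{theorem}

The application, Theorem 2.3 of \cite{DK}, concerns the band lattice Schr\"odinger equation
\begin{equation}\label{J-eq}
-(W_{n+1}\vpsi_{n+1}+W_n^T\vpsi_{n-1}+R_n\vpsi_n)+\la\,D_n\vpsi_n=E\,\vpsi_n .
\end{equation}
Here $W,R,D\colon\T\to\Mat_d(\R)$ are $\rho$-analytic, $R$ and $D$ are symmetric, and the subscript $n$ on these functions means evaluation at $x+n\om$. The Lyapunov exponents of \eqref{J-eq} are those of the cocycle which sends $(\vpsi_n,\vpsi_{n-1})$ to $(\vpsi_{n+1},\vpsi_n)$, namely
\begin{equation}\label{J-cocycle}
J_{\la,E}(x):=\begin{bmatrix}W(x+\om)^{-1}&0\\0&I\end{bmatrix}
\begin{bmatrix}\la D(x)-R(x)-E I&-W^T(x)\\ I&0\end{bmatrix}.
\end{equation}

\begin{theorem}\label{main-ap}
Suppose that $\det W\not\equiv0$ and that $D$ has no constant eigenvalues. Then there are $\la_0$ and $c$, depending only on $W,R,D$, such that for $\la>\la_0$, $E\in\R$ and $1\le k\le d$,
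$$\LE{k}(J_{\la,E})=-\LE{2d+1-k}(J_{\la,E})\ge\log\la-c.$$
\end{theorem}

\section{Uniform bounds along a circle}\label{circle-section}

The following lemma bounds every factor in \eqref{measure} from below on a suitable circle.

\begin{lemma}\label{circle}
Let $\delta:=\frac{\rho}{24(N+1)}$. Given at most $N$ points $z_j\in\C$, there is $r\in(1,1+\rho/3]$ such that $\abs{z-z_j}/4\ge\delta$ for all $j$ and all $\abs{z}=r$.
\end{lemma}

\begin{proof}
The $N+1$ open intervals of radius $4\delta$ centered at $1+8\delta l$, $1\le l\le N+1$, are disjoint. One of them contains none of the numbers $\abs{z_j}$. Let $r$ be its center.
\end{proof}

\section{The growth of the corner minor}\label{growth-section}

\begin{lemma}\label{growth}
Let $\mu>0$, and for $1\le j\le n$ let
$$A_j=\begin{bmatrix}P_j&0\\0&0\end{bmatrix}+Q_j\in\Mat_m(\C),$$
where $P_j\in\Mat_d(\C)$, $s_d(P_j)\ge2\mu$ and $\norm{Q_j}\le\mu/2$. Then the upper left $d\times d$ block $S$ of $A_n\cdots A_1$ satisfies $\abs{\det S}\ge\mu^{nd}$.
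\end{lemma}

\begin{proof}
For $w=(u,v)\in\C^d\times\C^{m-d}$ put $q(w):=\norm{u}-\norm{v}$. Both components of $Q_jw$ have norm at most $\frac\mu2(\norm{u}+\norm{v})$. So for every $w$,
$$q(A_jw)\ge2\mu\norm{u}-\mu(\norm{u}+\norm{v})=\mu\,q(w).$$
Hence $\norm{Su}\ge q\bigl(A_n\cdots A_1(u,0)\bigr)\ge\mu^n\norm{u}$ for all $u\in\C^d$. Thus all $d$ singular values of $S$ are at least $\mu^n$.
\end{proof}

\section{An estimate on the mean of the singular values}\label{mean-section}

We need one classical consequence of Jensen's formula, whose proof we recall.

\begin{lemma}\label{jensen}
Let $r>1$, let $f\not\equiv0$ be holomorphic on an open annulus containing $\{1\le\abs{z}\le r^2\}$, and put $I_f(s):=\int_0^1\log\abs{f(se^{2\pi ix})}\,dx$. Then
$$I_f(1)\ge2I_f(r)-I_f(r^2).$$
\end{lemma}

\begin{proof}
Write $f=h\prod_j(z-\zeta_j)$, where the product is finite and $h$ has no zeros in $\{1\le\abs{z}\le r^2\}$. The derivative of $I_h(s)$ with respect to $\log s$ is the winding number of $h$ along $\abs{z}=s$, which is constant. Each factor $z-\zeta_j$ contributes $\max\{\log s,\log\abs{\zeta_j}\}$. Hence $I_f(s)$ is a convex function of $\log s$.
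\end{proof}

All three theorems will follow from the next statement.

\begin{proposition}\label{criterion}
Let $t>0$, $0<\ep\le1$ and
\begin{equation}\label{form}
A=t\begin{bmatrix}F&0\\0&0\end{bmatrix}+Q,
\end{equation}
where $F$ and $Q$ are $\rho$-analytic, of sizes $d\times d$ and $m\times m$, with $\norm{F}_\rho\le1$ and $\norm{Q}_\rho\le\ep t/4$. Assume that for some $r\in(1,1+\rho/3]$,
\begin{equation}\label{good}
s_d(F(z))\ge\ep\quad\text{for all }\abs{z}=r.
\end{equation}
Then for $1\le k\le d$,
\begin{equation}\label{conclusion}
\LE{k}(A)\ge\log t-\frac{2d}{d-k+1}\log\frac4\ep\ge\log t-2k\log\frac4\ep.
\end{equation}
\end{proposition}

By \eqref{det-sing}, condition \eqref{good} holds whenever $\abs{\det F}\ge\ep$ on $\abs{z}=r$. Since $\norm{F}_\rho\le1$, either condition forces $\ep\le1$.

\begin{proof}
Put $\mu:=\ep/4$. Let $M_n(z)$ be the transfer matrices of the scaled cocycle $A/(2t)$, let $S_n(z)$ be their upper left $d\times d$ blocks, and let
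$$f_n(z):=\det S_n(z).$$

The scaled cocycle has norm at most $1$ on $\Ann_\rho$, so $\norm{S_n}\le\norm{M_n}\le1$ and $\abs{f_n}\le1$ there. On the circle $\abs{z}=r$, which the rotation preserves, its values satisfy the hypotheses of Lemma~\ref{growth}. So $\abs{f_n}\ge\mu^{nd}$ on that circle. Since $r^2<1+\rho$, Lemma~\ref{jensen} gives
$$\int_\T\log\abs{f_n(x)}\,dx\ge2nd\log\mu.$$

Passing to a submatrix does not increase singular values, so by \eqref{det-sing},
$$\abs{f_n}\le s_k(S_n)^{d-k+1}\le s_k(M_n)^{d-k+1}.$$
Therefore, for every $n\ge1$,
\begin{equation}\label{finite-scale}
\int_\T\frac1n\log s_k(M_n(x))\,dx\ge\frac{2d}{d-k+1}\log\mu.
\end{equation}
The integrands are nonpositive, and by \eqref{def-LE} they converge almost everywhere to $\LE{k}(A)-\log(2t)$. Fatou's lemma, applied to their negatives, yields the first inequality in \eqref{conclusion}. The second one holds because $k(d-k+1)-d=(k-1)(d-k)\ge0$.
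\end{proof}

\section{The proof of the main statements}\label{proof}

Both cocycles in \eqref{cocycles} have the form \eqref{form}, with
$$Q=\begin{bmatrix}0&\Wf\\ \Ws&O\end{bmatrix},\qquad\norm{Q}_\rho\le3B.$$
It remains to specify $F$, $t$ and $\ep$, and to ensure that $\ep t\ge12B$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $F:=V/B$ and $t:=\la B$. Apply Lemma~\ref{circle} to the zeros of $\det V$. On the resulting circle, \eqref{measure} gives
$$\abs{\det F}\ge\beta\,\delta^NB^{-d}=:\ep.$$
For $\la\ge12/\ep$, Proposition~\ref{criterion} shows that $\LE{k}(A_\la)\ge\log(\la B)-2k\log(4/\ep)$. So we may take
\[c:=2\log(4/\ep)+\abs{\log B},\qquad\la_0:=\max\{12/\ep,\ e^{dc}\}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-allE}]
Fix $E$ and take
$$F:=\frac{U\,(V-E I)}{B\,(B+\abs{E})},\qquad t:=\la B\,(B+\abs{E})\ge\la B^2.$$
Then $\norm{F}_\rho\le1$. Apply Lemma~\ref{circle}, with $N=N_1+N_2$, to the zeros of $\det U$ and of $\det(V-E I)$. On the resulting circle, \eqref{measure} gives
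$$\abs{\det U}\ge\beta_1\delta^{N_1},\qquad X:=\abs{\det(V-E I)}^{1/d}\ge(\beta_2\delta^{N_2})^{1/d}=:a.$$
Every eigenvalue of $V(z)-E I$ has modulus at least $\abs{E}-B$, so we also have $X\ge\abs{E}-B$. Hence $B+\abs{E}\le X+2B\le(1+2B/a)\,X$, and on this circle
$$\abs{\det F}=\frac{\abs{\det U}}{B^d}\left(\frac{X}{B+\abs{E}}\right)^d\ge\frac{\beta_1\delta^{N_1}}{B^d\,(1+2B/a)^d}=:\ep.$$
The number $\ep$ depends only on $\rho,B,N_1,N_2,\beta_1,\beta_2,d$. For $\la\ge12/(B\ep)$, Proposition~\ref{criterion} shows that
$$\LE{k}(A_{\la,E})\ge\log\bigl(\la B\,(B+\abs{E})\bigr)-2k\log(4/\ep).$$
So we may take
\[\hat c:=2\log(4/\ep)+2\abs{\log B},\qquad\la_0:=\max\{12/(B\ep),\ e^{d\hat c}\}.\qedhere\]
\end{proof}

\begin{remark}
The dimension enters $\ep$ only because we estimate $s_d(F)$ through $\det F$. If \eqref{good} is known directly, then neither the threshold $4\norm{Q}_\rho/\ep$ for $t$ nor the last bound in \eqref{conclusion} involves $d$ or $m$. This recovers \cite[Remark 7.1]{DK}. The first bound in \eqref{conclusion} says more: for all $k\le d/2$ the loss is at most $4\log(4/\ep)$, however large $d$ is.
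\end{remark}

\section{Application to band lattice Schr\"odinger operators}\label{consequences}

The conjugation and the use of the adjugate matrix below follow \cite[Section 8]{DK}. The compactness argument is the usual one (see \cite{SS}, \cite{K}), with the energies $\pm\infty$ included.

\begin{proof}[Proof of Theorem~\ref{main-ap}]
Let $g:=\det W$ and let $\adjW=g\,W^{-1}$ be the adjugate of $W$, which is $\rho$-analytic. Put
$$C:=\begin{bmatrix}W&0\\0&I\end{bmatrix},\qquad
G:=\begin{bmatrix}\la D-R-E I&-I\\ I&0\end{bmatrix}\begin{bmatrix}W^{-1}&0\\0&W^T\end{bmatrix}.$$
By \eqref{J-cocycle}, $J_{\la,E}(x)=C(x+\om)^{-1}G(x)\,C(x)$.

Since $g\not\equiv0$ is analytic, $\log\abs{g}$ is integrable on $\T$. Hence so are $\log\norm{C^{\pm1}}$, $\log^+\norm{G}$ and $\log^+\norm{J_{\la,E}}$. By Birkhoff's theorem, $\frac1n\log\norm{C(x+n\om)^{\pm1}}\to0$ almost everywhere, so $J_{\la,E}$ and $G$ have the same Lyapunov exponents. Both factors of $G$ are symplectic, and the singular values of a symplectic matrix come in reciprocal pairs. This proves that $\LE{2d+1-k}=-\LE{k}$.

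For the lower bound, write $(\la,E)=\sigma(\cos\theta,\sin\theta)$, where $\sigma\ge\la>0$ and $\abs{\theta}\le\pi/2$. Let $K:=(1+\norm{D}_\rho)\norm{\adjW}_\rho$. The cocycle $g\,G$ has the form \eqref{form}, with $t=K\sigma$ and
$$F=F_\theta:=\frac{(\cos\theta\,D-\sin\theta\,I)\,\adjW}{K},\qquad
Q=\begin{bmatrix}-R\,\adjW&-g\,W^T\\ \adjW&0\end{bmatrix}.$$
Note that $\norm{F_\theta}_\rho\le1$, and that $Q$ does not depend on $\la$, $E$ or $\om$.

We have $\det\adjW=g^{d-1}\not\equiv0$, and $D$ has no constant eigenvalues. Therefore $\det F_\theta\not\equiv0$ for every $\theta\in[-\pi/2,\pi/2]$, endpoints included. Its zeros are isolated, so $\abs{\det F_\theta}$ has a positive minimum on some circle of radius in $(1,1+\rho/3]$. By continuity, half of that minimum is a lower bound on the same circle for all nearby values of $\theta$. Finitely many such neighborhoods cover $[-\pi/2,\pi/2]$. Hence there is $\ep=\ep(W,D)>0$ such that every $F_\theta$ satisfies \eqref{good} for some $r\in(1,1+\rho/3]$.

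For $\la>\la_0:=4\norm{Q}_\rho/(K\ep)$, Proposition~\ref{criterion} applies to $g\,G$. Since $\abs{g}\le\norm{g}_\rho$, we conclude that for all $E\in\R$ and $1\le k\le d$,
\[\LE{k}(G)\ge\LE{k}(g\,G)-\log\norm{g}_\rho\ge\log\la+\log\frac{K}{\norm{g}_\rho}-2d\log\frac4\ep.\qedhere\]
\end{proof}

\end{document}
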